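\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The law of the iterated logarithm for the number of roots of a random Littlewood polynomial in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We take an i.i.d.\ sequence as the coefficients of polynomials of increasing degree $n$, and count their roots in the unit disc. For random signs, Erd\H{o}s asked whether this count is almost surely asymptotic to $n/2$. Its fluctuations were expected to be of order $n^{1/2}$, while the best available bound was $n^{3/4+o(1)}$. We determine them exactly, for every centered coefficient law with unit variance and moments of all orders. We obtain the asymptotics of all moments, a functional central limit theorem in the degree, and a law of the iterated logarithm with an explicit constant. The limit process is the sum of two independent self-similar Gaussian processes. The first is universal. The second comes from the diagonal of a quadratic form, depends on the fourth moment of the coefficients, and vanishes precisely for random signs.
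\end{abstract}

\section{Introduction}

Let $\xi_0,\xi_1,\ldots$ be independent copies of a real random variable $\xi$ such that
\begin{equation}\label{assume}
\E\xi=0,\qquad \E\xi^2=1,\qquad \E|\xi|^p<\infty\quad\text{for all }p\ge1.
\end{equation}
Let $\nu_n$ be the number of roots, with multiplicity, of
\[
P_n(z)=\sum_{k=0}^n\xi_kz^k
\]
in the disc $|z|\le1$, with $\nu_n=0$ if $P_n\equiv0$. Our subject is the behavior, as $n\to\infty$, of
\[
D_n=\nu_n-n/2 .
\]
When $\xi$ is a random sign, $P_n$ is called a \emph{random Littlewood polynomial}. In this case, Problem~4.15 of \cite{HL} asks whether $D_n/n\to0$ in probability (see also \cite{BCFJ}), and Erd\H{o}s \cite{Er} asked whether this holds almost surely. The second question is known as Erd\H{o}s Problem \#522.

In \cite{Ya}, Yakir answers the first question by showing that $\PP(|D_n|\ge n^{9/10})\to0$. He suggests that the true order of $D_n$ is $\sqrt n$, and raises the question of the leading term of its variance.

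In \cite{Ka}, Kawada obtains a quantitative answer to the second question. His Theorem~1.6 gives, for random signs,
\begin{equation}\label{known}
\E D_n^2=O\bigl(n^{3/2}\sqrt{\log n}\bigr),\qquad D_n=O\bigl(n^{3/4}\sqrt{\log n}\bigr)\quad\text{a.s.}
\end{equation}
These are the best bounds we know of. A law of the iterated logarithm for signs appears in Remark~1.7 of \cite{Ka} in conditional form. That paper also treats Gaussian coefficients, for which stronger concentration is available, and we claim no priority in the Gaussian case.

We prove here that, for random signs,
\[
\Var D_n\sim\sigma_0^2n,\qquad \frac{D_n}{\sqrt n}\stackrel{d}{\to}N(0,\sigma_0^2),\qquad
\limsup_{n\to\infty}\frac{\pm D_n}{\sqrt{2n\log\log n}}=\sigma_0\quad\text{a.s.},
\]
where
\begin{equation}\label{sigma0}
\sigma_0^2=\frac1\pi\int_0^\infty\frac{S(u)^2S'(u)^2}{1-S(u)^2}\dd u\approx0.139,\qquad S(u)=\frac{\sin u}{u}.
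\end{equation}
For a general $\xi$ satisfying \eqref{assume}, the same holds with $\sigma_0^2$ replaced by
\begin{equation}\label{sigma}
\sigma^2=\sigma_0^2+\Var(\xi^2)/12 .
\end{equation}

The guiding idea comes from the work of Bai and Taqqu \cite{BT} on products of polynomial forms with long memory. They split a product into off-diagonal sums indexed by partitions. On a diagonal they write $\xi_k^2=1+A_2(\xi_k)$, where $A_2(x)=x^2-1$, and regard $A_2(\xi_k)$ as a further component of the noise. They then compare the orders of the resulting terms. Although $D_n$ is a discontinuous function of the coefficients, this idea applies to it twice. First, the off-diagonal sums in the moments of its singular part agree, up to a negligible error, with those of polynomial forms. Comparing orders then shows that the singular part is negligible in every $L^p$. Second, the smooth part contains the diagonal term
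\begin{equation}\label{diag}
\sum_{k=0}^n\Bigl(\frac kn-\frac12\Bigr)A_2(\xi_k),
\end{equation}
which prevents one from replacing the $\xi_k$'s by Gaussian variables. The replacement becomes possible when it is applied to the vector noise $(\xi_k,A_2(\xi_k))$. The term \eqref{diag} accounts for the second summand in \eqref{sigma}.

We also rely on ideas from the study of random trigonometric polynomials. A fourth-moment correction to the variance of their number of real zeros was found, using Edgeworth expansions, in \cite{BCP} and \cite{DNN}. Angst and Poly \cite{AP} proved a central limit theorem with such a correction for analytic functionals, by removing diagonals and applying an invariance principle. Our proof of Lemma~\ref{Lchar} adapts the differencing argument of Cook and Nguyen \cite{CN}. The Gaussian computation in Lemma~\ref{Lcov} is akin to the variance formula for winding numbers in \cite{BF}, and Gaussian regularization of a zero count is also used in \cite{HSW}.

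Section~\ref{Sback} fixes notation and recalls the tools we use. The theorems are stated in Section~\ref{Smain}. Section~\ref{Sprel} develops the reduction to polynomial forms, and Section~\ref{Sproof} gives the proofs.

\section{Background}\label{Sback}

We identify $\CC^k$ with $\R^{2k}$, write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and write $[x]$ for the integer part of $x$. A prime on a sum means that the indices are distinct. Put
\[
\lambda_k=\lambda_{k,n}=\frac kn-\frac12,\qquad
Z(t)=Z_n(t)=\frac1{\sqrt{n+1}}\sum_{k=0}^n\xi_ke^{i\lambda_kt}=\frac{e^{-it/2}P_n(e^{it/n})}{\sqrt{n+1}},
\]
and
\begin{equation}\label{W}
W_n=\frac1\pi\int_0^{\pi n}\im\frac{Z'(t)}{Z(t)}\dd t ,
\end{equation}
with $W_n=0$ if $P_n\equiv0$ or $n=0$. The average of $\re(z/(z-\alpha))$ over $|z|=1$ is $1$, $1/2$ or $0$ according as $|\alpha|<1$, $|\alpha|=1$ or $|\alpha|>1$. Since the coefficients are real, it follows that $|W_n|\le n/2$, and that $D_n-W_n$ is half the number of roots on the unit circle when $P_n\not\equiv0$.

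Reversing the order of $\xi_0,\ldots,\xi_n$ preserves their law, and changes $Z$ into $\overline Z$ and $W_n$ into $-W_n$. We call this the \emph{reversal symmetry}.

We shall use two published inequalities.

\begin{Pro}[Theorem~2 of \cite{BBLM}]\label{PBBLM}
Let $F\in L^p$, $p\ge2$, be a function of finitely many independent variables, and let $F^{(k)}$ be obtained by replacing the $k$th variable by an independent copy. Then
\[
\|F-\E F\|_p\le C_p\Bigl\|\Bigl(\sum_k(F-F^{(k)})^2\Bigr)^{1/2}\Bigr\|_p .
\]
\end{Pro}

\begin{Pro}[Theorem~2.2 of \cite{Ch}]\label{PCh}
Let $U\in L^4$ be a $C^2$ function of a standard Gaussian vector, with $\Var U>0$. The total variation distance between the law of $U$ and the normal law with the same mean and variance is at most
\[
2\sqrt5\,\bigl\||\nabla U|\bigr\|_4\,\bigl\||\nabla^2U|_{\mathrm{op}}\bigr\|_4\big/\Var U .
\]
\end{Pro}

We also need three classical facts. The first is Esseen's inequality: a vector $X\in\R^k$ with characteristic function $\chi$ satisfies
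\begin{equation}\label{esseen}
\PP(|X|\le r)\le C_kr^k\int_{|\theta|\le1/r}|\chi(\theta)|\dd\theta .
\end{equation}
The second is Gaussian interpolation. If $X_\alpha$ is centered Gaussian with covariance $\Sigma+\alpha\Sigma'$, and $\Psi$ is smooth with derivatives of polynomial growth, then
\begin{equation}\label{interp}
\frac{\mathrm d}{\mathrm d\alpha}\E\Psi(X_\alpha)=\frac12\sum_{i,j}\Sigma'_{ij}\,\E\,\partial_i\partial_j\Psi(X_\alpha).
\end{equation}
In particular, for a centered Gaussian vector $(X_1,X_2)$,
\begin{equation}\label{covineq}
|\Cov(\Psi_1(X_1),\Psi_2(X_2))|\le|\Cov(X_1,X_2)|_{\mathrm{op}}\,\|\nabla\Psi_1(X_1)\|_2\,\|\nabla\Psi_2(X_2)\|_2 .
\end{equation}
The third concerns circularly symmetric complex Gaussian pairs $(\zeta_1,\zeta_2)$ with correlation coefficient $\varrho$ (see Section~3.5 of \cite{HKPV}):
\begin{equation}\label{dilog}
\Cov(\log|\zeta_1|,\log|\zeta_2|)=\frac14\sum_{j\ge1}\frac{|\varrho|^{2j}}{j^2}.
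\end{equation}

\section{Statement of the main results}\label{Smain}

Assumption \eqref{assume} is in force from now on. With $S$ as in \eqref{sigma0}, let
\[
\kappa(b)=\frac1\pi\int_0^\infty\frac{b^2S(u)^2S'(u)^2}{1-bS(u)^2}\dd u,\qquad 0\le b\le1,
\]
and define a symmetric kernel by $K(0,t)=0$ and
\begin{equation}\label{K}
K(s,t)=s\,\kappa(s/t)+\Var(\xi^2)\,\frac{s^2}{12t},\qquad 0<s\le t .
\end{equation}
Thus $K(t,t)=\sigma^2t$, where $\sigma^2>0$ is given by \eqref{sigma}.

\subsection{Limit theorem in distribution}

\begin{Thm}\label{Tclt}
As $N\to\infty$,
\[
N^{-1/2}D_{[Nt]}\Rightarrow X(t)\qquad\text{in }D[0,1],
\]
where $X$ is a continuous centered Gaussian process with covariance $K$. Moreover, every moment of $D_n/\sqrt n$ converges to the corresponding moment of $N(0,\sigma^2)$. In particular, $\Var\nu_n\sim\sigma^2n$.
\end{Thm}

\begin{Rem}
Let $X_0$ be the limit for random signs, and let $B$ be an independent Brownian motion. By \eqref{K}, the process $X$ has the law of
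\[
X_0(t)+\sqrt{\Var(\xi^2)}\int_0^t\Bigl(\frac ut-\frac12\Bigr)B(\mathrm du).
\]
The second term is the limit of the diagonal \eqref{diag}. Both terms are self-similar with index $1/2$.
\end{Rem}

\subsection{Almost sure limit theorem}

\begin{Thm}\label{Tlil}
Almost surely,
\[
\limsup_{n\to\infty}\frac{\nu_n-n/2}{\sqrt{2n\log\log n}}=\sigma,\qquad
\liminf_{n\to\infty}\frac{\nu_n-n/2}{\sqrt{2n\log\log n}}=-\sigma .
\]
\end{Thm}

\begin{Rem}
For random signs $A_2(\xi)=0$, so that $\sigma=\sigma_0$. The two theorems then replace both bounds in \eqref{known} by exact asymptotics. Every other coefficient law has $\sigma>\sigma_0$.
\end{Rem}

\begin{Rem}
The law of $\xi$ need not be symmetric, and it may have atoms, including one at $0$. The proofs give the same results for the open disc. We have not tried to minimize the number of moments in \eqref{assume}.
\end{Rem}

\section{Preliminary results}\label{Sprel}

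Fix $a\in(0,1)$ and $\eta\in(0,10^{-4}]$. Throughout, $N$ is large, the degrees $m,n$ lie in $[aN,N]$, and
\begin{equation}\label{param}
L=N^\eta,\qquad\delta=L^{-64}.
\end{equation}
Positive constants $C$ and $c$ may depend on the law of $\xi$ and on all parameters declared fixed, such as $a$, $\eta$ and the order $p$ of a moment. They do not depend on $N$, $m$, $n$ or the points under consideration. For fixed $d\ge0$, let
\[
Y(t)=\bigl(Z(t),Z'(t),\ldots,Z^{(d)}(t)\bigr)\in\CC^{d+1}.
\]
This is a linear form in the $\xi_k$'s with coefficients $O(N^{-1/2})$. Hence $\|Y(t)\|_p\le C$ by Rosenthal's inequality.

A \emph{mixed sequence} is a sequence of independent variables, each distributed either as $\xi$ or as $N(0,1)$. The first lemma holds, with the same proof, when $(\xi_k)$ is replaced by any mixed sequence.

\begin{Lem}\label{Lconc}
Fix $p\ge2$ and $M\ge0$.
\begin{enumerate}
\item[(a)] Let $F$ be a $C^2$ function of $(\xi_0,\ldots,\xi_n)$ of polynomial growth. Suppose that $\|\partial_k^2F|_{\xi_k=s}\|_p\le b_k(1+|s|)^M$ for all $k$ and $s$. Then
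\[
\|F-\E F\|_p\le CL\bigl\||\nabla F|\bigr\|_{2p}+C\Bigl(\sum_kb_k^2\Bigr)^{1/2}.
\]
\item[(b)] Let $\mu$ be a measure on $[0,\pi n]$ giving mass at most $1$ to each unit interval. Let $F=\int\Psi_t(Y(t))\mu(\mathrm dt)$, where $|\nabla\Psi_t(y)|+|\nabla^2\Psi_t(y)|\le b(1+|y|)^M$. Then
\[
\|F-\E F\|_p\le CbL\sqrt N .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
If $\xi_k'$ is an independent copy of $\xi_k$, then
\[
F^{(k)}-F=(\xi_k'-\xi_k)\partial_kF+\int_{\xi_k}^{\xi_k'}(\xi_k'-s)\,\partial_k^2F|_{\xi_k=s}\dd s .
\]
Conditioning on $(\xi_k,\xi_k')$ shows that the integral has $L^p$ norm at most $Cb_k$. Also $\|\max_k|\xi_k'-\xi_k|\|_{2p}\le CL$ by \eqref{assume}. Proposition~\ref{PBBLM} now gives (a).

For (b), let $Y^v$ denote $Y$ with the coefficients replaced by $v\in\R^{n+1}$. The supremum of $|Y^v|^2$ over a unit interval is at most $C$ times the integral of $|Y^v|^2+|(Y^v)'|^2$ over that interval. By Parseval's identity,
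\begin{equation}\label{sieve}
\int|Y^v(t)|^2\mu(\mathrm dt)\le C|v|^2 .
\end{equation}
Since $\nabla F\cdot v=\int\nabla\Psi_t(Y)\cdot Y^v\dd\mu$, we get $|\nabla F|^2\le C\int|\nabla\Psi_t(Y)|^2\dd\mu$. Thus $\||\nabla F|\|_{2p}\le Cb\sqrt N$, and (a) applies with $b_k=Cb$.
\end{proof}

When $\xi$ is discrete, $Z(t)$ can be lattice-valued at some points $t$. The next definition excludes them.

\begin{Def}\label{Dreg}
The numbers $2\pi nj/q$, with integers $j$ and $1\le q\le L$, are called \emph{resonances}. A point of $[0,\pi n]$ is \emph{regular} if its distance from every resonance is at least $L$. A set is \emph{admissible} if it consists of regular points at mutual distances at least $L$.
\end{Def}

Let $\gamma$ be the circularly symmetric Gaussian law on $\CC^{d+1}$ with
\[
\int y_j\overline{y_l}\dd\gamma=\int_{-1/2}^{1/2}(i\lambda)^j(-i\lambda)^l\dd\lambda,\qquad 0\le j,l\le d.
\]
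It is nondegenerate. It is invariant under $y\mapsto\overline y$ because these covariances are real.

Fix $p$, let $\{t_1,\ldots,t_p\}$ be admissible, and write
\[
\mathbf Y=(Y(t_1),\ldots,Y(t_p))=\sum_{k=0}^n\xi_kv_k,\qquad |v_k|\le CN^{-1/2}.
\]
Let $\chi$ and $\Sigma$ be the characteristic function and covariance matrix of $\mathbf Y$, and let $\Sigma_0$ be the covariance matrix of $\gamma^{\otimes p}$. Summation by parts gives, for fixed $j$,
\begin{equation}\label{abel}
\Bigl|\frac1n\sum_{k=0}^n(k/n)^je^{ikx}\Bigr|\le Ce(x),\qquad e(x):=\frac1{1+N\dist(x,2\pi\Z)} .
\end{equation}
The numbers $t_i+t_j$, and $t_i-t_j$ for $i\ne j$, are at distance at least $L$ from $2\pi n\Z$. The remaining covariances are Riemann sums for those of $\gamma$. Therefore
\begin{equation}\label{Sigma}
\Sigma=\Sigma_0+O(1/L).
\end{equation}

\begin{Lem}\label{Lchar}
Fix $p$, $d$ and $B$. For $|\theta|\le N^B$,
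\[
|\chi(\theta)|\le\exp\bigl(-c\min(|\theta|^2,L)\bigr).
\]
\end{Lem}

\begin{proof}
With $\xi'$ an independent copy of $\xi$, we have
\[
|\chi(\theta)|^2\le\exp\Bigl(-\E\sum_k\bigl[1-\cos((\xi-\xi')\theta\cdot v_k)\bigr]\Bigr).
\]
Moreover $1-\cos2\pi x\ge8\dist(x,\Z)^2$, and $c\le|\xi-\xi'|\le C$ with positive probability. It is therefore enough to prove that $a_k=\theta\cdot v_k$ satisfies
\begin{equation}\label{lattice}
\sum_{k=0}^n\dist(a_k,\Z)^2\ge c\min(|\theta|^2,L),\qquad|\theta|\le N^{B+1}.
\end{equation}
Put $x_j=t_j/n$. Then $a_k=\sum_{j=1}^p\re\bigl(R_j(k/n)e^{ikx_j}\bigr)$, where the $R_j$'s are complex polynomials of degree at most $d$. Let $\Theta$ be the largest of their supremum norms on $[0,1]$, say that of $R_1$. If $\Theta\le1/(2p)$, then $|a_k|\le1/2$ and the sum in \eqref{lattice} equals $\theta\cdot\Sigma\theta\ge c|\theta|^2$. So assume that $1/(2p)<\Theta\le CN^{B+1}$.

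Let $T$ be the shift $k\mapsto k+1$. The operator $T^s-w$ sends the sequence $R(k/n)e^{ikx}$ to a sequence of the same form, with $R$ replaced by
\begin{equation}\label{shift}
e^{isx}R(\cdot+s/n)-wR .
\end{equation}
By Dirichlet's theorem, there is an integer $1\le q\le L$ with $|e^{iqx_j}-1|\le CL^{-1/p}$ for all $j$. For $s=q$, $w=1$ and $x=\pm x_j$, the map \eqref{shift} has norm at most $CL^{-1/p}$. Hence, for a sufficiently large fixed $\ell$,
\begin{equation}\label{smalldiff}
|(T^q-1)^\ell a_k|\le1/4,\qquad0\le k\le n-\ell q.
\end{equation}

If $\dist(x,2\pi\Z)\ge\epsilon$, then some integer $1\le s\le2\pi/\epsilon$ satisfies $|e^{isx}-1|\ge1$. Regularity gives $\dist(qx_1,2\pi\Z)\ge qL/n$, so there is a multiple $Q\le2\pi n/L$ of $q$ with $|e^{iQx_1}-1|\ge1$. Likewise, for each $\omega\in\{\pm x_1,\ldots,\pm x_p\}\setminus\{x_1\}$, there is $s_\omega\le2\pi n/L$ with $|e^{is_\omega x_1}-e^{is_\omega\omega}|\ge1$. Set
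\[
\mathcal D=(T^Q-1)^\ell\prod_\omega\bigl(T^{s_\omega}-e^{is_\omega\omega}\bigr)^{d+1}.
\]
This polynomial in $T$ has degree $H\le Cn/L$, and the moduli of its coefficients have sum at most $C$. By \eqref{shift}, it annihilates the terms of $a_k$ with frequency other than $x_1$. At frequency $x_1$, each factor acts on polynomials as a triangular matrix with bounded entries and diagonal entries of modulus at least $1$. Thus
\[
\mathcal Da_k=\widetilde R(k/n)e^{ikx_1},
\]
where $\widetilde R$ has degree at most $d$ and supremum norm at least $c\Theta\ge c$. Consequently $|\widetilde R|\ge c$ on an interval $J\subset[0,1]$ of length at least $c$.

Let $I=\{k_0,\ldots,k_0+H\}\subset nJ$. We claim that $\max_{k\in I}\dist(a_k,\Z)\ge c$. We may suppose that this maximum is less than $2^{-\ell-2}$. Let $m_k$ be the integer nearest to $a_k$. By \eqref{smalldiff}, the integer $(T^q-1)^\ell m_k$ is zero whenever $k,k+\ell q\in I$. Since $(T^q-1)^\ell$ divides $\mathcal D$, we get $\mathcal Dm_{k_0}=0$. Hence
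\[
c\le|\mathcal Da_{k_0}|=|\mathcal D(a-m)_{k_0}|\le C\max_{k\in I}\dist(a_k,\Z),
\]
as claimed. There are at least $cL$ disjoint sets $I$ of this kind, and \eqref{lattice} follows.
\end{proof}

Let $\Pi_M$ be the orthogonal projection of $L^2(\gamma)$ onto the polynomials of degree at most $M$ in the real coordinates. The next lemma says that, at distinct admissible points, a very rough function may be replaced by a polynomial of fixed degree.

\begin{Lem}\label{Lpoly}
Fix $p$, $d$ and $A\ge1$, and then fix a sufficiently large $M$. If $f_1,\ldots,f_p:\CC^{d+1}\to[-1,1]$ have Lipschitz constants at most $N^A$, then
\[
\E\prod_{j=1}^pf_j(Y(t_j))=\E\prod_{j=1}^p(\Pi_Mf_j)(Y(t_j))+O(N^{-A}).
\]
\end{Lem}

\begin{proof}
Let $H(\theta)=\chi(\theta)e^{\theta\cdot\Sigma_0\theta/2}$. The function $\psi(s)=\log\E e^{is\xi}+s^2/2$ is smooth near $0$ and vanishes there together with its first two derivatives. For $|\theta|\le1$,
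\[
H(\sqrt L\theta)=\exp\Bigl(-\frac L2\theta\cdot(\Sigma-\Sigma_0)\theta+\sum_k\psi(\sqrt L\theta\cdot v_k)\Bigr).
\]
The last sum and each of its derivatives are $O(L^{3/2}N^{-1/2})=O(1)$. In view of \eqref{Sigma}, each derivative of $\theta\mapsto H(\sqrt L\theta)$ is bounded on the unit ball. If $H_M$ is the Taylor polynomial of $H$ of degree $M$ at $0$, it follows that
\begin{equation}\label{taylor}
|\partial^\alpha H(0)|\le C_\alpha L^{-|\alpha|/2},\qquad \sup_{|\theta|\le L^{1/4}}|H-H_M|\le CL^{-M/4}.
\end{equation}

The function $\chi_M(\theta)=H_M(\theta)e^{-\theta\cdot\Sigma_0\theta/2}$ is the Fourier transform of a signed measure $\mu_M$. The density of $\mu_M$ with respect to $\gamma^{\otimes p}$ is a polynomial of degree at most $M$ with bounded coefficients. Let $\mu$ be the law of $\mathbf Y$, and convolve $\mu$ and $\mu_M$ with the centered normal law of covariance $N^{-4A}I$. The resulting densities differ by at most
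\[
\int|\chi-\chi_M|\,e^{-N^{-4A}|\theta|^2/2}\dd\theta\le CL^{-M/4}.
\]
Here we used \eqref{taylor} for $|\theta|\le L^{1/4}$. For $L^{1/4}<|\theta|\le N^{2A+1}$, we used $|\chi|+|\chi_M|\le Ce^{-c\sqrt L}$, which follows from Lemma~\ref{Lchar}. For larger $\theta$, we used the Gaussian factor.

Both convolved measures have bounded absolute moments, so their mass outside the ball of radius $N$ is $O(N^{-A})$. For $M$ large, their total variation distance is therefore $O(N^{-A})$. The convolution changes the integral of $f_1\otimes\cdots\otimes f_p$ by $O(N^A N^{-2A})$. Thus
\[
\int\bigotimes_jf_j\dd\mu=\int\bigotimes_jf_j\dd\mu_M+O(N^{-A}).
\]
On the right we may replace each $f_j$ by $\Pi_Mf_j$, since the density of $\mu_M$ has degree at most $M$. The polynomial $\bigotimes_j\Pi_Mf_j$ has bounded coefficients and degree at most $pM$. By the first bound in \eqref{taylor}, the moments of $\mu$ and $\mu_M$ up to that order differ by $O(L^{-M/2})$. This completes the proof.
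\end{proof}

We now combine this lemma with the decomposition into off-diagonal sums.

\begin{Pro}\label{Prough}
Fix $d$, $A$ and an even integer $p$. Let $f:\CC^{d+1}\to[-1,1]$ have Lipschitz constant at most $N^A$. Suppose that $f(\overline y)=-f(y)$ and $\|f\|_{L^2(\gamma)}\le\epsilon$, where $1/N\le\epsilon\le1$. Then, for every admissible set $\mathcal T$,
\[
\Bigl\|\sum_{t\in\mathcal T}f(Y(t))\Bigr\|_p\le CL\sqrt{N\epsilon}.
\]
\end{Pro}

\begin{proof}
Note that $|\mathcal T|\le N$. Let $\mathcal P$ run over the partitions of $\{1,\ldots,p\}$. Apply Lemma~\ref{Lpoly} with exponent $A+p$, and with one value of $M$ valid for all tuples of at most $p$ points. With $Q_j=\Pi_M(f^j)$, we obtain
\begin{align*}
\E\Bigl(\sum_tf(Y(t))\Bigr)^p&=\sum_{\mathcal P}\ \sideset{}{'}\sum_{(t_B)_{B\in\mathcal P}}\E\prod_{B\in\mathcal P}f(Y(t_B))^{|B|}\\
&=\sum_{\mathcal P}\E\sideset{}{'}\sum_{(t_B)_{B\in\mathcal P}}\prod_{B\in\mathcal P}Q_{|B|}(Y(t_B))+O(1).
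\end{align*}
The coefficients of $Q_j$ are $O(\epsilon)$, because $\|Q_j\|_{L^2(\gamma)}\le\epsilon$.

Restore the diagonals by inclusion--exclusion. Each primed sum in the last line becomes a bounded linear combination of products
\[
\prod_{B'\in\mathcal P'}S_{B'},\qquad S_{B'}=\sum_{t\in\mathcal T}\ \prod_{B\in\mathcal P,\,B\subset B'}Q_{|B|}(Y(t)),
\]
where $\mathcal P'$ is coarser than or equal to $\mathcal P$. If $|B'|\ge2$, the triangle inequality gives
\[
\|S_{B'}\|_p\le CN\epsilon\le C(N\epsilon)^{|B'|/2}.
\]
If $|B'|=1$, then $S_{B'}=\sum_tQ_1(Y(t))$. Since $Q_1(\overline y)=-Q_1(y)$, this sum is centered by the reversal symmetry. Lemma~\ref{Lconc}(b) gives $\|S_{B'}\|_p\le CL\epsilon\sqrt N\le CL\sqrt{N\epsilon}$. By H\"older's inequality, each product has expectation $O\bigl((L\sqrt{N\epsilon})^p\bigr)$.
\end{proof}

\section{Proofs}\label{Sproof}

\subsection{Removing the singularity}

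Let $\zeta$ be a standard complex Gaussian variable, so that $\E|\zeta|^2=1$. Define
\begin{equation}\label{Phi}
\Phi_\delta(z,z')=\E\im\frac{z'}{z+\delta\zeta}=\bigl(1-e^{-|z|^2/\delta^2}\bigr)\im\frac{z'}z .
\end{equation}
The second equality follows by averaging first over the argument of $\zeta$. The function $\Phi_\delta$ is smooth on $\CC^2$, and
\begin{equation}\label{Phider}
|\nabla^j\Phi_\delta(y)|\le C_j\delta^{-j-1}(1+|y|),\qquad j\ge0 .
\end{equation}
It changes sign under conjugation. It is unchanged when $y$ is multiplied by a number of modulus $1$, and in particular it is even. The smooth counterpart of \eqref{W} is
\[
F_n=\frac1\pi\int_0^{\pi n}\Phi_\delta(Z(t),Z'(t))\dd t .
\]
By the reversal symmetry, $\E F_n=0$.

\begin{Pro}\label{Psing}
For every fixed $p$,
\[
\|D_n-W_n\|_p+\|W_n-F_n\|_p\le C\sqrt N/L .
\]
\end{Pro}

\begin{proof}
We may take $p$ even. Put $B=4p+3$ and $r_0=N^{-B}$, and fix $d$ with $L^{-d}\le N^{-2B-4}$. Divide $[0,\pi n]$ into equal blocks of length $h\in[1/(2L),1/L]$. Call a block regular if all its points are regular. The other blocks form at most $CL^2$ intervals, each lying within distance $L+1$ of a resonance.

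\emph{Step 1: a good event.} By Lemma~\ref{Lchar} and \eqref{esseen}, every regular $t$ satisfies
\begin{equation}\label{smallball}
\PP(|Z(t)|\le4r_0)\le Cr_0^2,\qquad\PP(|\im Z(t)|\le r_0)\le Cr_0 .
\end{equation}
Distinct resonances are at least $2\pi n/L^2$ apart. For each resonance in $[0,\pi n]$, we can therefore choose a regular point $t_*$ at distance $L$ from it. Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(i)] $\max_{k\le n}|\xi_k|\le N^{1/4}$;
\item[(ii)] $|Z|\ge3r_0$ on all regular blocks;
\item[(iii)] $|\im Z(t_*)|\ge r_0$ at all the chosen points.
\end{enumerate}
Under (i), $|Y|$ and all derivatives of $Z$ are bounded by $N$ on the real line. If (i) holds and (ii) fails, then $|Z|\le4r_0$ on a set of regular points of measure at least $r_0/N$. By \eqref{smallball} and Markov's inequality, this has probability at most $CN^2r_0$. Using \eqref{assume} for (i) and \eqref{smallball} for (iii), we get $\PP(\mathcal E^c)\le CN^{-4p}$.

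All the quantities compared below have $L^{2p}$ norm $O(N^2)$. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $O(1)$ to their $L^p$ norms.

\emph{Step 2: the blocks that are not regular.} On the real line, $\im Z(t)$ coincides with the entire function $(n+1)^{-1/2}\sum_k\xi_k\sin\lambda_kt$. On $\mathcal E$, this function is bounded by $Ne^{|\im t|}$. Jensen's formula on the disc of radius $6L$ about $t_*$ shows that it has at most $C(L+\log N)\le CL$ zeros within distance $3L$ of $t_*$.

Between consecutive zeros of $\im Z$, the argument of $Z$ changes by at most $\pi$. So these blocks contribute $O(L^3)$ to $W_n$. They contain $O(L^3)$ zeros of $Z$, with multiplicity, and by (ii) there are no others in $[0,\pi n]$. Hence $|D_n-W_n|\le CL^3$ on $\mathcal E$. By \eqref{Phider}, the contribution of these blocks to $F_n$ has $L^p$ norm $O(L^3/\delta)$. All these bounds are $O(\sqrt N/L)$.

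\emph{Step 3: the regular blocks.} For $y\in\CC^{d+1}$, let $T_y(u)=\sum_{j\le d}y_ju^j/j!$ and $m(y)=\min_{[0,h]}|T_y|$. Put
\[
G(y)=\int_0^he^{-|T_y(u)|^2/\delta^2}\im\frac{T_y'(u)}{T_y(u)}\dd u,\qquad G(0)=0.
\]
For a polynomial $T$ of degree at most $d$, each root contributes at most $\pi$ to $|\int_0^h\im(T'/T)|$. Applying this to $T_y$ and to $T_y+\delta\zeta$, we get $|G|\le2\pi d$ from \eqref{Phi}.

We next bound $G$ in $L^2(\gamma)$. Let $r=\delta^{1/2}$. If $m(y)>r$, then $|G(y)|\le C|y|r^{-1}e^{-1/\delta}$. If $m(y)\le r$ and $|y|\le r^{-1/2}$, then $|T_y|\le2r$ on a subset of $[0,1]$ of measure at least $cr^{3/2}$. For each $u\in[0,1]$ we have $\gamma(|T_y(u)|\le2r)\le Cr^2$. It follows that $\gamma(m\le r)\le Cr^{1/2}$, and so
\begin{equation}\label{GL2}
\|G\|_{L^2(\gamma)}\le C\delta^{1/8}=CL^{-8}.
\end{equation}

Let $\vartheta(u)=\min(1,(u-1)_+)$ and
\[
\widetilde G(y)=G(y)\,\vartheta(m(y)/r_0)\bigl(1-\vartheta(|y|/N)\bigr).
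\]
On the set $\{|z|\ge r_0,\ |z'|\le CN\}$, the gradient of $e^{-|z|^2/\delta^2}\im(z'/z)$ is $O(N^{2B+1})$. Hence $\widetilde G$ has Lipschitz constant $O(N^{2B+1})$. Also $|\widetilde G|\le|G|$ and $\widetilde G(\overline y)=-\widetilde G(y)$.

On $\mathcal E$, the functions $Z(t+\cdot)$ and $T_{Y(t)}$ differ by at most $CNh^d\le CN^{-2B-3}$ in $C^1[0,h]$. If $[t,t+h]$ is a regular block, both cutoff factors therefore equal $1$ at $Y(t)$. By the gradient bound, this block contributes $\widetilde G(Y(t))+O(hN^{-2})$ to $\pi(W_n-F_n)$.

The left endpoints of the regular blocks can be split into at most $CL^2$ admissible sets. Apply Proposition~\ref{Prough} to $\widetilde G/(2\pi d)$ on each of them, using \eqref{GL2}. The sum over all regular blocks then has $L^p$ norm at most
\[
CL^2\cdot L\sqrt{NL^{-8}}=C\sqrt N/L .\qedhere
\]
\end{proof}

\subsection{The diagonal weights and the Gaussian covariance}

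We now regard $F_n$ as a function of the coefficients. To compare different degrees, we write
\begin{equation}\label{Fx}
F_n=\frac n\pi\int_0^\pi\Phi_\delta(V_n(x))\dd x,\qquad V_n(x)=\sum_{k=0}^n\xi_ke^{ikx}v_{k,n},\qquad v_{k,n}=\frac{(1,i\lambda_{k,n})}{\sqrt{n+1}} .
\end{equation}
Let $g=(g_k)$ be a sequence of independent real standard Gaussian variables. The \emph{diagonal weights} are
\[
w_{k,n}=\tfrac12\,\E\,\partial_k^2F_n(g),
\]
so that $w_{k,n}=0$ for $k>n$.

Plancherel's identity gives $\int_0^\infty S'(u)^2\dd u=\pi/6$, and hence
\begin{equation}\label{kappa2}
\kappa(b)+\frac b6=\frac1\pi\int_0^\infty\frac{bS'(u)^2}{1-bS(u)^2}\dd u .
\end{equation}
The derivative of the right-hand side is at most
\[
C+C\int_0^1\frac{u^2\dd u}{(1-b+u^2)^2}\le C(1-b)^{-1/2}.
\]
So $\kappa$ is H\"older continuous of order $1/2$ on $[0,1]$, and
\begin{equation}\label{holder}
K(s,s)+K(t,t)-2K(s,t)\le C|t-s|^{1/2},\qquad s,t\in[0,1].
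\end{equation}

\begin{Lem}\label{Lcov}
For $k\le n$ and $m\le n$,
\[
w_{k,n}=\lambda_{k,n}+O(\delta),\qquad
\Cov(F_m(g),F_n(g))=m\,\kappa(m/n)+\frac{m^2}{6n}+O(N\delta).
\]
\end{Lem}

\begin{proof}
\emph{Step 1: passing to complex coefficients.} In \eqref{Fx}, use independent centered complex Gaussian coefficients with $\E|g_k|^2=1$ and $\E g_k^2=\alpha\in[0,1]$. The real model is $\alpha=1$, and the circularly symmetric model is $\alpha=0$. For $x,y\in[0,\pi]$, we have
\[
e(x+y)\le\min\{e(x-y),\,e(2x)+e(2y)\}.
\]
By \eqref{abel}, the covariance matrix of $(V_n(x),V_m(y))$ is affine in $\alpha$ with slope $O(e(2x)+e(2y))$. The cross-covariance of these two vectors is $O(e(x-y))$.

Differentiate $\Cov(\Phi_\delta(V_n(x)),\Phi_\delta(V_m(y)))$ in $\alpha$ by \eqref{interp}. Each term is an entry of the slope multiplied by the covariance of a derivative of $\Phi_\delta$ at $V_n(x)$ and one at $V_m(y)$, of total order two. For the mixed terms, we use that $\nabla\Phi_\delta$ is odd and thus has mean zero. By \eqref{covineq} and \eqref{Phider}, these covariances are $O(\delta^{-6}e(x-y))$. So passing from $\alpha=1$ to $\alpha=0$ changes $\Cov(F_m,F_n)$ by at most
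\[
C\delta^{-6}N^2\int_0^\pi\!\!\int_0^\pi e(x-y)\bigl(e(2x)+e(2y)\bigr)\dd x\dd y\le C\delta^{-6}\log^2N .
\]
Similarly, it changes $\E\nabla^2\Phi_\delta(V_n(x))$ by $O(\delta^{-5}e(2x))$, and hence $w_{k,n}$ by $O(\delta^{-5}N^{-1}\log N)$. By \eqref{param}, these errors are $O(N\delta)$ and $O(\delta)$. We now take $\alpha=0$.

\emph{Step 2: the weights.} Since $\sum_k\lambda_{k,n}=0$, the two components of $V_n(x)$ are independent. By \eqref{Phi},
\[
\E\Phi_\delta\bigl(V_n(x)+(z,z')\bigr)=\Phi_{\sqrt{1+\delta^2}}(z,z')=\frac{\im(z'\overline z)}{1+\delta^2}+O(|(z,z')|^4).
\]
Differentiating twice in the direction $e^{ikx}v_{k,n}$ gives the weight
\[
\frac{n\lambda_{k,n}}{(n+1)(1+\delta^2)}=\lambda_{k,n}+O(\delta).
\]

\emph{Step 3: the covariance.} Let $\widetilde P_n=P_n+\delta P_n^*$ and $\widehat P_m=P_m+\delta P_m^{**}$. The starred polynomials are formed from two further independent sequences of standard complex Gaussian variables, even when $m=n$. By the independence noted in Step~2,
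\[
n\Phi_\delta(V_n(x))+\frac n2=\E\Bigl[\frac{\partial}{\partial\tau}\log|\widetilde P_n(e^{\tau+ix})|\Big|_{\tau=0}\ \Big|\ g\Bigr],
\]
and likewise for $\widehat P_m$. With $J_m(z)=\sum_{k=0}^me^{kz}$, the correlation coefficient $\varrho$ of $\widetilde P_n(e^{\tau+ix})$ and $\widehat P_m(e^{\tau'+iy})$ satisfies
\[
|\varrho|^2=\frac{|J_m(\tau+\tau'+i(x-y))|^2}{(1+\delta^2)^2J_n(2\tau)J_m(2\tau')}\le\frac1{(1+\delta^2)^2}.
\]
As $|\varrho|$ stays away from $1$, the product of the two logarithmic derivatives is bounded in $L^{3/2}$, locally uniformly in $(\tau,\tau')$. We may thus differentiate \eqref{dilog} in $\tau$ and $\tau'$ under the expectation. Put
\[
s(x)=\frac{\sin((m+1)x/2)}{(m+1)\sin(x/2)},\qquad b=\frac{m+1}{(n+1)(1+\delta^2)^2}.
\]
At $\tau=\tau'=0$, and wherever $s=s(x-y)\ne0$, one has
\[
|\varrho|^2=bs^2,\qquad\partial_{\tau'}\log|\varrho|^2=0,\qquad\partial_\tau\partial_{\tau'}\log|\varrho|^2=-2(s'/s)' .
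\]
Therefore
\[
\Cov\bigl(n\Phi_\delta(V_n(x)),m\Phi_\delta(V_m(y))\bigr)=R(x-y),\qquad R=\tfrac12(s'/s)'\log(1-bs^2).
\]
We have $|s^{(j)}(x)|\le CN^je(x)$ and $1-b\ge\delta^2/2$. Hence $|R(x)|\le C\delta^{-2}N^2e(x)^2$, and
\begin{align*}
\Cov(F_m,F_n)&=\frac1{\pi^2}\int_{-\pi}^\pi(\pi-|x|)R(x)\dd x=\frac1\pi\int_{-\pi}^\pi R(x)\dd x+O(\delta^{-2}\log N)\\
&=\frac2\pi\int_0^\pi\frac{bs'(x)^2}{1-bs(x)^2}\dd x+O(\delta^{-2}\log N).
\end{align*}
In the last step we integrated by parts, using that $(s'/s)\log(1-bs^2)$ is smooth and $2\pi$-periodic.

Substitute $u=(m+1)x/2$. Then $s$ becomes $S(u)/S(u/(m+1))$, which differs from $S$ by $O(1/N)$ in $C^1[0,\sqrt N]$ and has derivative $O(1/u)$ for $\sqrt N\le u\le(m+1)\pi/2$. By \eqref{kappa2},
\[
\Cov(F_m,F_n)=m\bigl(\kappa(b)+b/6\bigr)+O(\delta^{-4}\sqrt N).
\]
Finally, $b=m/n+O(\delta^2)$, and $\kappa$ is H\"older continuous of order $1/2$.
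\end{proof}

\subsection{Separating the diagonal}

The following lemma shows that $\partial_k^2F_n$ is nearly deterministic. This is why a single diagonal term is enough.

\begin{Lem}\label{Lder}
Fix $p\ge2$. For any mixed sequence $\omega$, any $s\in\R$ and $j=1,2,3$,
\[
\bigl\|\partial_k^jF_n(\omega)|_{\omega_k=s}-2w_{k,n}1_{\{j=2\}}\bigr\|_p\le C\delta^{-7}N^{(1-j)/2}(1+|s|)^2 .
\]
\end{Lem}

\begin{proof}
Take $d=1$. We can write
\[
\partial_k^jF_n=N^{-j/2}\int_0^{\pi n}\Psi_t(Y(t))\dd t,\qquad|\nabla^l\Psi_t(y)|\le C_l\delta^{-4-l}(1+|y|).
\]
We modify the integral in three steps. First, replacing the value $s$ by $\omega_k$ moves $Y(t)$ by $O(|s-\omega_k|N^{-1/2})$. This changes the integral by $O(\delta^{-5}\sqrt N(1+|s|)^2)$ in $L^p$. Second, by Lemma~\ref{Lconc}(b), replacing the integral by its mean costs $O(\delta^{-6}L\sqrt N)$. Third, replace the coordinates of $\omega$ one at a time by those of $g$. The first two moments agree, so by Taylor's formula each replacement changes $\E\Psi_t(Y(t))$ by $O(\delta^{-7}N^{-3/2})$. The total change in the mean of the integral is $O(\delta^{-7}\sqrt N)$.

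We are left with $\E\partial_k^jF_n(g)$. This is $2w_{k,n}$ for $j=2$, and it is zero for odd $j$ because $F_n$ is even.
\end{proof}

\begin{Pro}\label{Pgauss}
Fix real numbers $u_1,\ldots,u_r$, and let $n_1,\ldots,n_r\in[aN,N]$. Put $\Lambda=N^{-1/2}\sum_iu_iW_{n_i}$. Then
\[
v=\sum_{i,j}u_iu_jK(n_i/N,n_j/N)
\]
is nonnegative, and a variable $\Lambda^*$ with law $N(0,v)$ satisfies
\[
|\E f(\Lambda)-\E f(\Lambda^*)|\le C\|f\|_{C^3}/L,\qquad\text{where }\|f\|_{C^3}=\max_{0\le j\le3}\sup|f^{(j)}| .
\]
\end{Pro}

\begin{proof}
Assume $\|f\|_{C^3}=1$. Let $F=\sum_iu_iF_{n_i}$ and $w_k=\sum_iu_iw_{k,n_i}=O(1)$. By Proposition~\ref{Psing}, we may replace $\Lambda$ by $F(\xi)/\sqrt N$. For $x,y\in\R^{N+1}$, define
\[
U(x,y)=\Bigl(F(x)-\sum_kw_kA_2(x_k)\Bigr)+\sum_kw_ky_k .
\]
Then $F(\xi)$ is the value of $U$ at the vector noise $(x_k,y_k)=(\xi_k,A_2(\xi_k))$. Let $(g_k,g_k')$ be i.i.d.\ centered Gaussian pairs with the same covariance as this noise, and let $U^*=U(g,g')$.

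Following Lindeberg's method, we replace the pairs one at a time. Hold the $k$th pair at the value $(s,s')$. By Lemma~\ref{Lder},
\[
\|\partial_{x_k}^jU\|_3\le C\delta^{-7}N^{(1-j)/2}(1+|s|)^2,\qquad j=1,2,3.
\]
For $j=2$, this holds because the diagonal has been subtracted. Also $\partial_{y_k}U=w_k$. By the chain rule, every third-order derivative of $f(U/\sqrt N)$ in $(x_k,y_k)$ has $L^1$ norm at most $C\delta^{-21}N^{-3/2}(1+|s|)^6$. Expand about $(0,0)$ to second order, with integral remainder. The terms up to order two have the same expectation for both pairs. Summing over $k$, we get
\begin{equation}\label{lind}
|\E f(F(\xi)/\sqrt N)-\E f(U^*/\sqrt N)|\le C\delta^{-21}N^{-1/2}\le C/L .
\end{equation}

The variable $U^*$ is centered. In its definition, the first bracket is even in $g$, so it is uncorrelated with $\sum_kw_kg_k'$. Gaussian integration by parts gives $\Cov(F(g),A_2(g_k))=2w_k$. Hence
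\[
\Var U^*=\Var F(g)+\bigl(\Var(\xi^2)-2\bigr)\sum_kw_k^2 .
\]
For $m\le n$, we have $\sum_{k\le m}\lambda_{k,m}\lambda_{k,n}=m^2/(12n)+O(1)$. Lemma~\ref{Lcov} therefore yields
\[
v^*:=N^{-1}\Var U^*=v+O(\delta).
\]
Taking $n_i=[Nt_i]$ and letting $N\to\infty$ shows that $K$ is positive semidefinite. In particular $v\ge0$.

Write $g_k'$ as a linear combination of $g_k$ and an independent standard Gaussian variable. By \eqref{sieve} and \eqref{Phider},
\[
\bigl\||\nabla U^*|\bigr\|_4\le C\delta^{-2}\sqrt N,\qquad|\nabla^2U^*|_{\mathrm{op}}\le C\delta^{-3}\bigl(1+\max_i\sup_x|V_{n_i}(x)|\bigr).
\]
For fixed $q\ge4$, Sobolev's inequality gives $\sup|Y|^q\le C\int_0^{\pi n}(|Y|^q+|Y'|^q)\dd t$. The supremum above thus has $L^4$ norm at most $CN^{1/q}\le CL$, if $q$ is large.

If $v^*\ge N^{-1/4}$, Proposition~\ref{PCh} shows that $U^*/\sqrt N$ is within $C\delta^{-5}LN^{-1/4}\le C/L$ of $N(0,v^*)$ in total variation. If $v^*<N^{-1/4}$, the expectations of $f$ under both laws are within $N^{-1/8}$ of $f(0)$. Finally, by \eqref{interp}, replacing $v^*$ by $v$ costs $O(\delta)$.
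\end{proof}

Apply the proposition with $\eta=10^{-4}$, and put $\epsilon_N=N^{-1/40000}$, so that $1/L=\epsilon_N^4$. Take for $f$ a smooth step of width $\epsilon_N$, for which $\|f\|_{C^3}\le C\epsilon_N^{-3}$. We obtain, uniformly in $x\in\R$,
\begin{equation}\label{tails}
\PP(\Lambda^*>x+\epsilon_N)-C\epsilon_N\le\PP(\Lambda>x)\le\PP(\Lambda^*>x-\epsilon_N)+C\epsilon_N .
\end{equation}
This statement no longer involves $L$ or $\delta$. We are therefore free to use other values of $\eta$ below.

\subsection{A maximal inequality in the degree}

\begin{Lem}\label{Lshort}
For every $\beta>0$ there is $\beta'>0$ such that, for every fixed $p$,
\[
\|W_n-W_m\|_p\le CN^{1/2-\beta'}\qquad\text{whenever }0\le n-m\le N^{1-\beta}.
\]
\end{Lem}

\begin{proof}
Let $\rho=(n-m)/N$. We apply Lemma~\ref{Lconc}(a) to the centered variable $F_n-F_m$. In \eqref{Fx}, we have $|v_{k,n}-v_{k,m}|\le C\rho N^{-1/2}$ for $k\le m$. Hence $\|V_n(x)-V_m(x)\|_q\le C\sqrt\rho$ for every fixed $q$. Since
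\[
\partial_kF_n=\frac n\pi\int_0^\pi\nabla\Phi_\delta(V_n(x))\cdot(e^{ikx}v_{k,n})\dd x,
\]
Bessel's inequality gives
\[
\sum_{k\le m}|\partial_k(F_n-F_m)|^2\le CN\int_0^\pi\Bigl(|\nabla\Phi_\delta(V_n)-\nabla\Phi_\delta(V_m)|^2+\rho^2|\nabla\Phi_\delta(V_m)|^2\Bigr)\dd x .
\]
By \eqref{Phider}, the right-hand side has $L^p$ norm at most $C\delta^{-6}\rho N$. For each of the $\rho N$ indices $m<k\le n$, Lemma~\ref{Lder} gives $\|\partial_kF_n\|_{2p}\le C\delta^{-7}$.

Differentiating once more and using \eqref{Phider}, we see that one can take $M=2$ in Lemma~\ref{Lconc}(a), with $b_k=C\delta^{-4}\sqrt\rho$ for $k\le m$ and $b_k=C\delta^{-3}$ for $k>m$. Therefore
\[
\|F_n-F_m\|_p\le C\delta^{-8}\sqrt{\rho N}\le CN^{1/2+512\eta-\beta/2}.
\]
Choose $\beta'=\eta=\min(10^{-4},\beta/1026)$, and use Proposition~\ref{Psing}.
\end{proof}

\begin{Lem}\label{Lmax}
There are $C,c>0$, depending only on the law of $\xi$, with the following property. For every $\rho\in(0,1/2]$, all $N\ge N_0(\rho)$ and all $x\ge1$,
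\[
\PP\Bigl(\max_{(1-\rho)N\le n\le N}|W_n-W_N|>x\rho^{1/4}\sqrt N\Bigr)\le Ce^{-cx^2}+CN^{-c}.
\]
\end{Lem}

\begin{proof}
Take $a=1/3$, and choose $J$ with $2^J\le\epsilon_N^{-1/2}<2^{J+1}$. For $0\le j\le J$, consider the grid of points $[N(1-\rho i2^{-j})]$, $0\le i\le2^j$. Let $x_j=c_1x\rho^{1/4}2^{-j/8}$, where $c_1\sum_{j\ge0}2^{-j/8}=1/2$.

For $N\ge N_0(\rho)$, we have $x_j\ge2\epsilon_N$, and neighbors $m,n$ of the $j$th grid satisfy $|n-m|\le2\rho2^{-j}N$. By \eqref{tails} and \eqref{holder},
\[
\PP\bigl(|W_n-W_m|>x_j\sqrt N\bigr)\le2\exp(-cx^22^{j/4})+C\epsilon_N .
\]
Sum over the $2^j$ pairs of neighbors and over $j\le J$. Outside an event of probability at most $Ce^{-cx^2}+C\epsilon_N^{1/2}$, every point $n$ of the finest grid satisfies
\[
|W_n-W_N|\le\sqrt N\sum_{j\le J}x_j\le\tfrac12x\rho^{1/4}\sqrt N .
\]
Any other $n\in[(1-\rho)N,N]$ is within $N^{1-\beta}$ of a point $m$ of that grid, where $\beta=10^{-5}$. By Lemma~\ref{Lshort} with $p>3/\beta'$ and Markov's inequality, the probability that $|W_n-W_m|>\frac12\rho^{1/4}\sqrt N$ is at most $N^{-2}$ for $N\ge N_0(\rho)$. A union bound over $n$ finishes the proof.
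\end{proof}

Proposition~\ref{Psing} with $N=n$ shows that $(D_n-W_n)/\sqrt n\to0$ in every $L^p$. Taking $p$ large and using the Borel--Cantelli lemma, we see that this convergence also holds almost surely. It is thus enough to prove both theorems with $W_n$ in place of $D_n$.

\subsection{Proof of Theorem \ref{Tclt}}

Convergence of the finite-dimensional distributions follows from Proposition~\ref{Pgauss}. The limit has a continuous version by \eqref{holder}.

We turn to tightness. Fix $\epsilon>0$ and $a\in(0,1)$. Cover $[aN,N]$ by $O(\rho^{-1}\log(2/a))$ overlapping intervals of the form $[(1-\rho)N',N']$, with $aN\le N'\le N$. Apply Lemma~\ref{Lmax} to each of them with $x=\epsilon\rho^{-1/4}$, for $\rho$ small. The probability that $W_n$ oscillates by more than $2\epsilon\sqrt N$ on one of these intervals is at most
\[
C\rho^{-1}\log(2/a)\exp(-c\epsilon^2\rho^{-1/2})+o(1)
\]
as $N\to\infty$. The first term tends to $0$ with $\rho$. This controls the modulus of continuity on $[a,1]$.

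Near the origin, Lemma~\ref{Lmax} and \eqref{tails} give
\[
\PP\Bigl(\max_{N'/2\le n\le N'}|W_n|>\epsilon\sqrt N\Bigr)\le Ce^{-c\epsilon^2N/N'}+C(N')^{-c}.
\]
Sum this over the powers of two $N'$ between $\epsilon\sqrt N$ and $2aN$, and use $|W_n|\le n/2$ for smaller degrees. It follows that
\[
\lim_{a\to0}\limsup_{N\to\infty}\PP\Bigl(\max_{n\le aN}|W_n|>\epsilon\sqrt N\Bigr)=0 .
\]
This proves tightness in $D[0,1]$.

For the moments, it suffices to show that $\Lambda=W_N/\sqrt N$ is bounded in each $L^p$. Proposition~\ref{Psing} and Lemma~\ref{Lconc}(b) give $\|\Lambda\|_{2p}\le CL\delta^{-3}$. Since $\eta$ may be arbitrarily small, $\|\Lambda\|_{2p}\le N^{o(1)}$. Let $x_N=\epsilon_N^{-1/p}$. By \eqref{tails},
\[
\E|\Lambda|^p\le\int_0^{x_N}px^{p-1}\bigl(Ce^{-cx^2}+C\epsilon_N\bigr)\dd x+x_N^{-p}\,\E|\Lambda|^{2p}\le C+\epsilon_NN^{o(1)},
\]
which is bounded. \qed

\subsection{Proof of Theorem \ref{Tlil}}

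Write $\phi(n)=\sqrt{2n\log\log n}$. Fix $A$ with $2cA^2>1$, where $c$ is the constant of Lemma~\ref{Lmax}.

\emph{Upper bound.} Let $\rho\in(0,1/2]$ and $N_j=[(1-\rho)^{-j}]$. Every negative power of $N_j$ is summable in $j$, and $\log\log N_j=\log j+O(1)$. By \eqref{tails} and Lemma~\ref{Lmax}, for every $\epsilon>0$ the events
\[
\bigl\{|W_{N_j}|>(1+\epsilon)\sigma\phi(N_j)\bigr\},\qquad\Bigl\{\max_{N_{j-1}<n\le N_j}|W_n-W_{N_j}|>A\rho^{1/4}\phi(N_j)\Bigr\}
\]
have summable probabilities. Hence, almost surely,
\[
\limsup_{n\to\infty}\frac{|W_n|}{\phi(n)}\le\frac{\sigma+A\rho^{1/4}}{\sqrt{1-\rho}} .
\]
Letting $\rho\to0$ along a sequence gives the bound $\sigma$.

\emph{Lower bound.} Let $R\ge4$ be an integer, $N_j=R^j$ and $m_j=N_j-N_{j-1}-1$. Let $\widetilde W_j$ be the quantity \eqref{W} for the polynomial with the $m_j+1$ coefficients $\xi_{N_{j-1}+1},\ldots,\xi_{N_j}$. The $\widetilde W_j$'s are independent, and $\widetilde W_j$ has the law of $W_{m_j}$. By the lower bound in \eqref{tails}, for $0<\epsilon<1$,
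\[
\sum_j\PP\bigl(\widetilde W_j>(1-\epsilon)\sigma\phi(m_j)\bigr)=\infty .
\]
By the second Borel--Cantelli lemma, infinitely many of these events occur almost surely.

Reversing $\xi_0,\ldots,\xi_{N_j}$ shows that $W_{N_j}-\widetilde W_j$ has the law of $-(W_{N_j}-W_{m_j})$. Since $m_j\ge(1-2/R)N_j$, Lemma~\ref{Lmax} and the first Borel--Cantelli lemma give
\[
|W_{N_j}-\widetilde W_j|\le A(2/R)^{1/4}\phi(N_j)
\]
for all large $j$, almost surely. Therefore
\[
\limsup_{n\to\infty}\frac{W_n}{\phi(n)}\ge(1-\epsilon)\sigma\sqrt{1-1/R}-A(2/R)^{1/4}\qquad\text{a.s.}
\]
Let $\epsilon\to0$ and $R\to\infty$. The same argument applies to $-W_n$ and gives the lower limit. \qed

\begin{thebibliography}{99}

\bibitem{AP} Angst, J. and Poly, G. (2021). Fluctuations in Salem--Zygmund almost sure central limit theorem. arXiv:2111.12571.

\bibitem{BT} Bai, S. and Taqqu, M.S. (2017). The impact of the diagonals of polynomial forms on limit theorems with long memory. \emph{Bernoulli} \textbf{23} 710--742.

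\bibitem{BCP} Bally, V., Caramellino, L. and Poly, G. (2019). Non universality for the variance of the number of real roots of random trigonometric polynomials. \emph{Probab. Theory Related Fields} \textbf{174} 887--927.

\bibitem{BCFJ} Borwein, P., Choi, S., Ferguson, R. and Jankauskas, J. (2015). On Littlewood polynomials with prescribed number of zeros inside the unit disk. \emph{Canad. J. Math.} \textbf{67} 507--526.

\bibitem{BBLM} Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} \textbf{33} 514--560.

\bibitem{BF} Buckley, J. and Feldheim, N. (2018). The winding of stationary Gaussian processes. \emph{Probab. Theory Related Fields} \textbf{172} 583--614.

\bibitem{Ch} Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} \textbf{143} 1--40.

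\bibitem{CN} Cook, N.A. and Nguyen, H.H. (2021). Universality of the minimum modulus for random trigonometric polynomials. \emph{Discrete Anal.} Paper No.~20.

\bibitem{DNN} Do, Y., Nguyen, H.H. and Nguyen, O. (2022). Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58}. arXiv:1912.11901.

\bibitem{Er} Erd\H{o}s, P. (1961). Some unsolved problems. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{6} 221--254.

\bibitem{HL} Hayman, W.K. and Lingham, E.F. (2019). \emph{Research Problems in Function Theory}, fiftieth anniversary ed. Springer.

\bibitem{HKPV} Hough, J.B., Krishnapur, M., Peres, Y. and Vir\'ag, B. (2009). \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. Amer. Math. Soc.

\bibitem{HSW} Huang, A., Su, Z. and Wang, X. (2026). A quantitative CLT for the zeros of random trigonometric polynomials. arXiv:2610.16986.

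\bibitem{Ka} Kawada, S. (2026). Universal radial laws for random polynomials: Erd\H{o}s Problem \#522 and non-universal fluctuations. arXiv:2610.11324.

\bibitem{Ya} Yakir, O. (2021). Approximately half of the roots of a random Littlewood polynomial are inside the disk. \emph{Studia Math.} \textbf{261}. arXiv:2011.06234.

\end{thebibliography}
\end{document}
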